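\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Hess}{{\operatorname{D}}^2}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\loc}{{\rm loc}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A Morrey Inequality for Hessian Minors]{A Morrey Inequality for Hessian Minors and the Continuity of Monge--Amp\`ere Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Integrability of the principal minors of the Hessian matrix of a function on $\R^n$ is shown to imply H\"older continuity with the optimal exponent $2/(n+1)$. No convexity is assumed. This settles the continuity problem for strongly approximable Monge--Amp\`ere functions in all dimensions. In dimension three, all Monge--Amp\`ere functions are shown to be continuous.
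\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Many of the basic measures of convex geometry have minors of Hessian matrices as their densities. Let $\Omega\subset\R^n$ be open and $u\in C^2(\Omega)$. For a non-empty set $I\subset\{1,\dots,n\}$, let $\Hess_Iu$ be the submatrix of the Hessian matrix $\Hess u$ with rows and columns in $I$. The sum of the principal minors $\det\Hess_Iu$ with $|I|=j$ is the density of the $j$th Hessian measure of $u$ (see \cite{TW}). Integrating it against a function of the gradient gives the functional intrinsic volumes of Colesanti, Ludwig and Mussnig \cite{CLM}.

Fu \cite{Fu89} discovered that integrability of the minors can often take the place of convexity. He introduced \emph{Monge--Amp\`ere functions}, which, roughly speaking, are the functions for which all minors of the Hessian matrix are measures. His definition was later widened by Jerrard \cite{Je10} (see Section \ref{se:MA}). The principal examples arise by approximation. A function $u\in L^1_\loc(\Omega)$ is \emph{strongly approximable} if it is the limit in $L^1_\loc(\Omega)$ of functions $u_k\in C^2(\Omega)$ such that all minors of $\Hess u_k$ are bounded in $L^1_\loc(\Omega)$. Convex functions and functions in $W^{2,n}_\loc(\Omega)$ have this property. So do differences of convex functions, by a theorem of Pokorn\'y and Rataj \cite{PR}, who used it to construct curvature measures for sets with d.c.\ boundary. The following result extends Alexandrov's theorem on convex functions.

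\begin{theorem}[Fu \cite{Fu11}]\label{fu}
Every strongly approximable function has a representative that is locally bounded and admits a second order Taylor expansion at almost every point.
\end{theorem}

\noindent
A more elementary question has remained open: \emph{are these functions continuous?} For $n\le2$, the answer is positive for all Monge--Amp\`ere functions, since their gradients have bounded variation. For $n\ge3$, this argument does not even give boundedness. As far as we know, continuity has not been established in any such dimension, even for strongly approximable functions (see \cite{Fu11,Fu17,Je08,Je10} for this circle of problems). Examples of Jerrard \cite{Je08} show that no H\"older exponent larger than $2/(n+1)$ is possible.

In this paper we answer the question and show that $2/(n+1)$ is the correct exponent. Throughout, let $n\ge2$. For $u\in C^2(\Omega)$ and $i\in\{1,\dots,n\}$, set
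$$
m(u,\Omega):=\sum_{I\ne\emptyset}\int_\Omega|\det\Hess_Iu|\d x,\qquad
m_i(u,\Omega):=\sum_{I\ni i}\int_\Omega|\det\Hess_Iu|\d x.
$$
Our first result is an inequality of Morrey type on $\R^n$.

\begin{theorem}\label{global}
If $u\in C^2(\R^n)$ is bounded and $i\in\{1,\dots,n\}$, then
$$
|u(x+he_i)-u(x)|\le n\,2^n\big(m_i(u,\R^n)\,h\big)^{\frac2{n+1}}
$$
for every $x\in\R^n$ and $h>0$.
\end{theorem}

\noindent
Multiplication by a cut-off function does not preserve bounds on minors, so the following local version requires an additional argument.

\begin{theorem}\label{local}
For open sets $\Omega'\Subset\Omega\subset\R^n$, there is a constant $c=c(n,\Omega',\Omega)$ such that
$$
\sup_{\Omega'}|u|+\sup_{\substack{x,x'\in\Omega'\\ x\ne x'}}\frac{|u(x)-u(x')|}{|x-x'|^{2/(n+1)}}
\le c\,\big(1+\|u\|_{L^1(\Omega)}+m(u,\Omega)\big)
$$
for every $u\in C^2(\Omega)$.
\end{theorem}

\noindent
Every minor of $\Hess u$ is bounded in absolute value by the volume element of the graph of $\nabla u$. Hence Theorem \ref{local} also shows that Lagrangian graphs of bounded volume have, after normalization in $L^1$, locally equicontinuous potentials. Its main consequence is the solution of the continuity problem.

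\begin{theorem}\label{approx}
Every strongly approximable function on $\Omega\subset\R^n$ has a representative in $C^{0,2/(n+1)}_\loc(\Omega)$, and every approximating sequence converges to it locally uniformly. The exponent $2/(n+1)$ cannot be increased.
\end{theorem}

In the first open dimension, continuity holds without any approximation hypothesis.

\begin{theorem}\label{three}
Every Monge--Amp\`ere function on an open subset of $\,\R^3$ has a continuous representative.
\end{theorem}

\noindent
For $n\ge4$, we do not settle the question for Monge--Amp\`ere functions that are not assumed to be strongly approximable.

The proofs share an ingredient with the method by which singular Hessian valuations are constructed in \cite{CLM}. There, minors are integrated against a singular weight that depends on the gradient. The integral is controlled on level sets by an integration by parts going back to Reilly \cite{Reilly}. We use weights that depend on one partial derivative and detect only its large values. For $n=3$, a Reilly-type integration by parts then suffices to prove Theorem \ref{three}. For general $n$, we let the weight concentrate on a single level set $\{\partial_nu=R\}$. For a suitable large $R$, the Hessian integrals over this level set are so small that the graph of $\nabla u$ misses a whole grid of Lagrangian planes. The resulting absence of critical points is converted into an upper bound for the growth of $u$ along lines.

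The last two steps are inspired by symplectic topology. The choice of the grid is modelled on Viterbo's estimate of the displacement energy of a Lagrangian submanifold by its volume \cite{Viterbo}. The fixed point argument is an elementary substitute for minimax arguments with generating functions and for the inversion of Tamarkin's Fourier transform \cite{Tamarkin}. No result from these theories is used.

\section{Preliminaries}

We write $e_1,\dots,e_n$ for the standard basis of $\R^n$ and $B^n$ for the closed unit ball, whose volume is $\kappa_n$. The Euclidean norm and the maximum norm are $|\cdot|$ and $|\cdot|_\infty$, and $|S|$ is the Lebesgue measure of a set $S$. We put $s_+:=\max\{s,0\}$ and $\osc_Uu:=\sup_Uu-\inf_Uu$.

\subsection{Hessian Integrals}
If $U\subset\R^n$ is open, $F\colon U\to\R^n$ is of class $C^1$ and $S\subset U$ is $\sigma$-compact, then the area formula gives
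\begin{equation}\label{area}
|F(S)|\le\int_S|\det \operatorname{D}\!F|\d x.
\end{equation}
Note that $m(u,\Omega)$ does not change if we permute the coordinates or change their signs. Under a dilation, each of its summands is multiplied by a power of the dilation factor.

The following estimate contains the boundedness statement of Theorem \ref{fu}. It is a variant of the local maximum principle of Alexandrov, Bakelman and Pucci (compare \cite{Fu11} and \cite[Theorem 9.20]{GT}). We include the proof to show that principal minors suffice.

\begin{lemma}\label{abp}
If $u$ is of class $C^2$ on an open set $U\supset B^n$, then
$$
\max_{x\in B^n}\,(1-|x|)^n|u(x)|\le c\,\big(1+\|u\|_{L^1(U)}+m(u,U)\big),
$$
where $c$ depends only on $n$.
\end{lemma}

\begin{proof}
Let the maximum be attained at $x_0$. Replacing $u$ by $-u$ if necessary, we may assume that $|x_0|<1$ and $h:=u(x_0)\ge1$, since otherwise the maximum is at most $1$. Set $r:=(1-|x_0|)/2$ and $\Lambda:=2^{n+2}h/r^2$. On $x_0+rB^n$, we have $|u|\le2^nh$. Hence, for $|p|\le h/(2r)$, the function
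$$
x\mapsto u(x)-\tfrac\Lambda2|x-x_0|^2-\langle p,x-x_0\rangle
$$
equals $h$ at $x_0$ and is smaller than $h$ on the boundary of this ball. At an interior maximum point $x$, we have $u(x)\ge h/2$ and $p=\nabla u(x)-\Lambda(x-x_0)$.

Let $S:=\{x\in x_0+rB^n:u(x)\ge h/2\}$. We apply \eqref{area} and expand the determinant into principal minors. Since $\Lambda\ge h\ge1$, this gives
$$
\kappa_n\Big(\frac h{2r}\Big)^n\le\Lambda^n|S|+\Lambda^{n-1}m(u,U)
\le\frac{\Lambda^n}h\big(2\|u\|_{L^1(U)}+m(u,U)\big).
$$
Inserting the value of $\Lambda$ yields the required bound for $(2r)^nh$.
\end{proof}

\subsection{Monge--Amp\`ere Functions}\label{se:MA}
Let $(x,y)$ be the coordinates on $\Omega\times\R^n$ and $\omega:=\sum_i\dd x_i\wedge\dd y_i$. Following \cite{Je10}, we call $u\in W^{1,1}_\loc(\Omega)$ a \emph{Monge--Amp\`ere function} if there is an integer multiplicity rectifiable $n$-current $\mathbb T$ on $\Omega\times\R^n$, with mass measure $\|\mathbb T\|$, such that
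\begin{enumerate}[(i)]
\item $\|\mathbb T\|(K\times\R^n)<\infty$ for every compact $K\subset\Omega$,
\item $\mathbb T(\dd\alpha)=0$,
\item $\mathbb T(\omega\wedge\beta)=0$,
\item $\mathbb T(\phi\d x_1\wedge\dots\wedge\dd x_n)=\int_\Omega\phi(x,\nabla u(x))\d x$
\end{enumerate}
for all smooth, compactly supported forms $\alpha,\beta$ and functions $\phi$. This includes the functions of \cite{Fu89}. By (i) and a cut-off in $y$, conditions (ii)--(iv) remain valid if $\alpha,\dd\alpha,\beta,\phi$ are smooth and bounded and vanish for $x$ outside a compact subset of $\Omega$. The class of Monge--Amp\`ere functions is invariant under permutations and sign changes of the coordinates.

\section{The Estimate along Lines}

In this section we prove Theorem \ref{global}. We write $x=(z,t)$ with $z\in\R^{n-1}$ and $t\in\R$. We first choose a grid that is avoided by the graph of $\nabla u$. Each slope of the grid then gives a gradient-like flow without stationary points. In the last step, these flows are combined into a continuous family of paths, to which Brouwer's fixed point theorem is applied.

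\subsection{Free Grids}
Let $U\subset\R^n$ be open, $u\in C^2(U)$ and $\delta>0$. For $a,b\in\R^{n-1}$ and $R\in\R$, we say that $(a,b,R)$ is \emph{free} if there is no $x\in U$ such that $\partial_nu(x)=R$ and, for every $i\in\{1,\dots,n-1\}$,
$$
\partial_iu(x)\in a_i+\delta\Z\quad\text{ or }\quad x_i\in b_i+\delta\Z.
$$

\begin{lemma}\label{grid}
If $R_0\,\delta^{n-1}>m_n(u,U)$, then there is a free triple $(a,b,R)$ with $R_0\le R\le2R_0$.
\end{lemma}

\begin{proof}
For $I\subset\{1,\dots,n-1\}$, let $F_I\colon U\to\R^n$ have $i$th component $\partial_iu(x)$ if $i\in I\cup\{n\}$ and $x_i$ otherwise. Its Jacobian determinant is $\det\Hess_{I\cup\{n\}}u$. By \eqref{area},
$$
\sum\nolimits_I|F_I(U)|\le m_n(u,U).
$$
Choose $a,b\in[0,\delta)^{n-1}$ and $R\in[R_0,2R_0]$ independently and uniformly at random. Let $c_I\in\R^n$ have last coordinate $R$ and, for $i<n$, have $i$th coordinate $a_i$ if $i\in I$ and $b_i$ otherwise. Then $c_I$ is uniformly distributed in $W:=[0,\delta)^{n-1}\times[R_0,2R_0]$.

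If $(a,b,R)$ is not free, then $c_I\in F_I(U)+(\delta\Z^{n-1}\times\{0\})$ for some $I$. The part of this set that lies in $W$ has measure at most $|F_I(U)|$. So the probability that $(a,b,R)$ is not free is at most $m_n(u,U)/(R_0\,\delta^{n-1})<1$.
\end{proof}

\subsection{Flows and Fixed Points}
The next result is the core of the paper. Its error term $\varepsilon$ does not depend on the parameter $\rho$.

\begin{proposition}\label{key}
Let $U\subset\R^n$ be open and $u\in C^2(U)$ bounded. Let $\delta,\rho>0$ and $M>m_n(u,U)$, and set
$$
R_0:=M\delta^{1-n},\qquad\varepsilon:=2^n(n-1)\,\delta^2,\qquad A:=\osc_Uu+n\rho\,\delta.
$$
Let $T\ge(8A+4\varepsilon)/R_0$ and let $(z_0,t_0)$ be such that
$$
\{z:|z-z_0|_\infty\le\delta\}\times[t_0-T,t_0+T]\subset U.
$$
If $\,t_1>t_0$ and $(z_0,t_1)\in U$, then there is $(z,t_1)\in U$ with $|z-z_0|_\infty\le\delta$ such that
\begin{equation}\label{keyineq}
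u(z,t_1)+\rho\,|z-z_0|\le u(z_0,t_0)+2R_0(t_1-t_0)+\varepsilon.
\end{equation}
\end{proposition}

\begin{proof}
If $t_1-t_0\ge T/4$, then $R_0(t_1-t_0)\ge\osc_Uu$, and we take $z=z_0$. So let $t_1-t_0<T/4$. By Lemma \ref{grid}, there is a free triple $(a,b,R)$ with $R_0\le R\le2R_0$. Choose $c\in b+\delta\Z^{n-1}$ such that $z_0\in Q:=c+[0,\delta]^{n-1}$, and set
$$
P:=Q\times[t_0-T,t_0+T]\subset U.
$$
For $y\in\R^{n-1}$, define
$$
H_y(z,t):=u(z,t)-u(z_0,t_0)-\langle y,z-z_0\rangle-R\,(t-t_0).
$$
Note that $H_y(z_0,t_0)=0$ and that
\begin{equation}\label{size}
|H_y(z,t)+R\,(t-t_0)|\le A\qquad\text{for }(z,t)\in P\text{ and }|y|\le\rho.
\end{equation}
We proceed in four steps.

\medskip\noindent
(i) \emph{The flows.} Set $w_i(z):=(z_i-c_i)(c_i+\delta-z_i)$ and $w(t):=T^2-(t-t_0)^2$. For $q\in a+\delta\Z^{n-1}$, consider the vector field
$$
X_q:=-w\cdot\big(w_1\,\partial_1H_q,\,\dots,\,w_{n-1}\,\partial_{n-1}H_q,\,\partial_nH_q\big).
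$$
It is of class $C^1$ near $P$ and tangent to every facet of $P$. Hence its flow $\varphi_q^s\colon P\to P$ exists for all $s\ge0$ and is jointly continuous. On $P$, we have
$$
\langle X_q,\nabla H_q\rangle=-w\,\Big(\sum_{i=1}^{n-1}w_i\,(\partial_iu-q_i)^2+(\partial_nu-R)^2\Big)\le0.
$$
The expression in parentheses has no zero in $P$, because $(a,b,R)$ is free. So $H_q$ does not increase along the flow, and it decreases at a uniform rate on the compact set
$$
P':=\{(z,t)\in P:|t-t_0|\le T/2\}.
$$
Let $Y$ be the finite set of those $q\in a+\delta\Z^{n-1}$ with $|q-y|_\infty<\delta$ for some $y\in\rho B^{n-1}$. Since each $H_q$ is bounded on $P$, there is $\tau>0$ such that, for $q\in Y$, no trajectory of $X_q$ stays in $P'$ throughout a time interval of length $\tau$.

\medskip\noindent
(ii) \emph{The paths.} Enumerate $Y=\{q^1,\dots,q^l\}$. For $y\in\rho B^{n-1}$, set
$$
\lambda_j(y):=\prod_{i=1}^{n-1}\Big(1-\frac{|y_i-q^j_i|}\delta\Big)_+.
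$$
These functions are continuous and sum to $1$, and at most $2^{n-1}$ of them are positive at any given $y$. For $s\in[0,1]$, put $s_j:=2^{n-1}\tau\,s\,\lambda_j(y)$ and define
$$
\big(Z(y,s),\Theta(y,s)\big):=\varphi_{q^l}^{s_l}\circ\dots\circ\varphi_{q^1}^{s_1}(z_0,t_0).
$$
This is a continuous map from $\rho B^{n-1}\times[0,1]$ to $P$, and $\Theta(y,0)=t_0$.

For fixed $(y,s)$, the point $(Z,\Theta)$ is the end of a path that starts at $(z_0,t_0)$ and consists of at most $2^{n-1}$ pieces of trajectories. If $\lambda_j(y)>0$, then $|H_y-H_{q^j}|\le(n-1)\delta^2$ on $P$. So $H_y$ increases by at most $2(n-1)\delta^2$ between two points of the same piece. Therefore
\begin{equation}\label{monotone}
\text{$H_y$ increases by at most $\varepsilon$ from any point of the path to any later one.}
\end{equation}
In particular, $H_y\le\varepsilon$ along the whole path.

\medskip\noindent
(iii) \emph{We have $\Theta(y,1)>t_1$ for every $y\in\rho B^{n-1}$.} Indeed, for $s=1$, at least one of the times $s_j$ is at least $\tau$. By (i), the path contains a point $(z,t)\notin P'$. Recall that $RT\ge8A+4\varepsilon$. If $t<t_0-T/2$, then \eqref{size} gives $H_y(z,t)>RT/2-A>\varepsilon$, which is impossible. Hence $t>t_0+T/2$, and so $H_y(z,t)<A-RT/2$. By \eqref{monotone}, the value of $H_y$ at the end of the path is smaller than $A-RT/2+\varepsilon$. Using \eqref{size} again, we obtain
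$$
R\,\big(\Theta(y,1)-t_0\big)>\frac{RT}2-2A-\varepsilon\ge\frac{RT}4>R\,(t_1-t_0).
$$

\medskip\noindent
(iv) \emph{The fixed point.} Let $\pi$ and $\pi'$ be the nearest point projections onto $\rho B^{n-1}$ and $[0,1]$, respectively. By Brouwer's theorem, the map
$$
(y,s)\mapsto\Big(\pi\big(y+z_0-Z(y,s)\big),\ \pi'\big(s+t_1-\Theta(y,s)\big)\Big)
$$
has a fixed point $(y,s)\in\rho B^{n-1}\times[0,1]$. Since $\Theta(y,0)<t_1<\Theta(y,1)$, we have $0<s<1$, and hence $\Theta(y,s)=t_1$.

Set $z:=Z(y,s)$. The equation $y=\pi(y+z_0-z)$ says that $y$ maximizes $\langle\,\cdot\,,z_0-z\rangle$ on $\rho B^{n-1}$. Thus $\langle y,z_0-z\rangle=\rho\,|z-z_0|$. By (ii),
$$
\varepsilon\ge H_y(z,t_1)=u(z,t_1)-u(z_0,t_0)+\rho\,|z-z_0|-R\,(t_1-t_0).
$$
As $R\le2R_0$, this proves \eqref{keyineq}.
\end{proof}

\subsection{Proof of Theorem \ref{global}}
We may assume that $i=n$ and $m_n(u,\R^n)<\infty$. Let $M>m_n(u,\R^n)$ and $\delta>0$, and write $x=(z_0,t_0)$. We apply Proposition \ref{key} with $U=\R^n$ and $t_1=t_0+h$. Here every $\rho>0$ is admissible, since $T$ can be taken as large as needed. As $u$ is bounded, the points $z$ in \eqref{keyineq} converge to $z_0$ as $\rho\to\infty$. Hence
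$$
u(x+he_n)-u(x)\le2Mh\,\delta^{1-n}+2^n(n-1)\,\delta^2.
$$
For $\delta=(Mh)^{1/(n+1)}$, the right side is at most $n\,2^n(Mh)^{2/(n+1)}$. It remains to let $M$ tend to $m_n(u,\R^n)$ and to apply the same bound to $-u$. \qed

\section{The Local Estimate}

On a bounded domain, the condition on $T$ in Proposition \ref{key} prevents us from letting $\rho\to\infty$. Instead, we keep $\rho/R_0$ fixed and iterate. This gives Theorem \ref{local}, from which we deduce Theorem \ref{approx}.

\subsection{An Iteration}

\begin{lemma}\label{cube}
Let $U=(-2,2)^n$ and $u\in C^2(U)$. If $M>1+\osc_Uu+m(u,U)$, then
$$
|u(x)-u(x')|\le c\,M\,|x-x'|^{\frac2{n+1}}
$$
for all $x,x'\in[-1,1]^n$, where $c$ depends only on $n$.
\end{lemma}

\begin{proof}
For $0<r<2$ and $0<\delta\le1$, set $L(\delta):=2\sqrt n\,M\delta^{1-n}$ and
$$
E(r,\delta):=\max\big\{u(x')-u(x)-L(\delta)\,|x'-x|:\ x,x'\in[-r,r]^n\big\}\ge0.
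$$
We use Proposition \ref{key} with $\rho:=L(\delta/n)=2n^{n-1/2}R_0$. Since $M>1+\osc_Uu$, we have
$$
\frac{8A+4\varepsilon}{R_0}\le8\,\delta^{n-1}+16\,n^{n+1/2}\delta+2^{n+2}(n-1)\,\delta^{n+1}\le\gamma\,\delta
$$
with a constant $\gamma\ge1$ that depends only on $n$. So we may take $T=\gamma\delta$.

Suppose that $r+\gamma\delta<2$. Let $p$ and $p'=p\pm he_i$ be points of $[-r,r]^n$, where $h>0$. After a permutation and a sign change of the coordinates, Proposition \ref{key} gives a point $p''$ with $|p''-p'|_\infty\le\delta$ such that
$$
u(p'')+\rho\,|p''-p'|\le u(p)+2R_0h+\varepsilon.
$$
By the definition of $E$, the left side is at least $u(p')-E(r+\gamma\delta,\delta/n)$. Hence
$$
u(p')-u(p)\le2R_0h+\varepsilon+E(r+\gamma\delta,\delta/n).
$$
Any $x,x'\in[-r,r]^n$ are joined within this cube by at most $n$ segments parallel to the axes, of total length at most $\sqrt n\,|x-x'|$. Summing over these segments, we obtain
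\begin{equation}\label{recursion}
E(r,\delta)\le n\,2^n(n-1)\,\delta^2+n\,E(r+\gamma\delta,\delta/n).
\end{equation}

Now let $\delta\le1/(4\gamma)$. We apply \eqref{recursion} with $\delta_j:=\delta n^{-j}$ and
$$
r_j:=1+\gamma\,(\delta_0+\dots+\delta_{j-1})\le3/2
$$
for $j\ge0$. Since $u$ is Lipschitz on $[-3/2,3/2]^n$, we have $E(r_j,\delta_j)=0$ for large $j$. Therefore
$$
E(1,\delta)\le2^n(n-1)\,\delta^2\sum_{j=0}^\infty n^{1-j}=n^2\,2^n\delta^2.
$$
In other words,
$$
|u(x)-u(x')|\le2\sqrt n\,M\delta^{1-n}|x-x'|+n^2\,2^n\delta^2
$$
for $x,x'\in[-1,1]^n$ and $0<\delta\le1/(4\gamma)$. For $x\ne x'$, the choice
$$
\delta=\frac1{4\gamma}\Big(\frac{|x-x'|}{2\sqrt n}\Big)^{\frac1{n+1}}
$$
completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
Choose an open set $\Omega''$ with $\Omega'\Subset\Omega''\Subset\Omega$. Lemma \ref{abp}, applied after rescaling to finitely many balls, gives the required bound for $\sup_{\Omega''}|u|$.

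Next, cover the closure of $\Omega'$ by finitely many cubes $x_j+(-\ell,\ell)^n$ such that $x_j+(-2\ell,2\ell)^n\subset\Omega''$. After rescaling, Lemma \ref{cube} bounds the H\"older quotient on each cube of this cover. Two points of $\Omega'$ that do not lie in a common cube are at a distance bounded from below by the Lebesgue number of the cover. For such points, we use the bound for $\sup_{\Omega''}|u|$. \qed

\subsection{Proof of Theorem \ref{approx}}
Let $u_k$ be an approximating sequence for $u$. By Theorem \ref{local}, it is bounded in $C^{0,2/(n+1)}(\Omega')$ for every open set $\Omega'\Subset\Omega$. The first statement now follows from the Arzel\`a--Ascoli theorem and the convergence in $L^1_\loc(\Omega)$.

For completeness, we give an example for the second statement (compare \cite{Je08}). Let $\phi\in C_c^\infty((-1,1)^n)$ with $\phi(0)=1$. For $0<\ell\le1$, set
$$
v_\ell(z,t):=\ell^2\,\phi\big(z/\ell,\,t/\ell^{n+1}\big).
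$$
Then $\Hess v_\ell=S\,(\Hess\phi)\,S$, where $S=\operatorname{diag}(1,\dots,1,\ell^{-n})$. So all minors of $\Hess v_\ell$ are $O(\ell^{-2n})$, while the support of $v_\ell$ has volume $O(\ell^{2n})$. Their $L^1$ norms are therefore bounded independently of $\ell$.

Put $\ell_j:=2^{-j-2}$ and $x_j:=2^{-j}e_1$, and define
$$
u(x):=\sum_{j=1}^\infty j^{-2}\,v_{\ell_j}(x-x_j).
$$
The summands have disjoint supports, so the partial sums show that $u$ is strongly approximable. Since
$$
u(x_j)-u(x_j+\ell_j^{n+1}e_n)=j^{-2}\ell_j^2,
$$
the continuous function $u$ satisfies no H\"older condition near the origin with exponent larger than $2/(n+1)$. \qed

\section{The Three-Dimensional Case}

The current $\mathbb T$ counts critical points with signs, so it does not provide the flows used in Proposition \ref{key}. For $n=3$, we can do without them, because a compactly supported function of two variables is bounded by the mass of its mixed second derivative. Throughout this section, $u$ is a Monge--Amp\`ere function on $\Omega\subset\R^3$ with current $\mathbb T$.

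\subsection{A Reilly-Type Lemma}
For a compact set $K\subset\Omega$ and $R>0$, set
$$
\mu(R):=\|\mathbb T\|\big(K\times\{y:|y|\ge R\}\big)+\int_K(|\nabla u|-R)_+\d x.
$$
Note that $\mu(R)\to0$ as $R\to\infty$.

\begin{lemma}\label{reilly}
Let $\zeta\in C^\infty(\R)$ be bounded and satisfy $0\le\zeta(s)\le(s-R)_+$ for $s\in\R$, as well as $|\zeta'|\le1$ and $|\zeta''|\le2$. Let $\chi\in C^\infty_c(\Omega)$ have support in $K$. Then the function
$$
g(x_1,x_2):=\int_\R\chi(x)\,\zeta(\partial_3u(x))\d x_3
$$
satisfies $\|g\|_{L^\infty(\R^2)}\le c\,\mu(R)$, where $c$ depends only on $\chi$.
\end{lemma}

\begin{proof}
Let $\psi$ be smooth with support in $K$. In the differential forms below, $\zeta$ and its derivatives are evaluated at $y_3$. They vanish for $y_3<R$.

We apply (ii) and (iv) of Section \ref{se:MA} to the forms $\psi\zeta\d x_2\wedge\dd x_3$ and $\psi\zeta\d x_1\wedge\dd x_3$. This gives
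\begin{equation}\label{first}
\Big|\int_\Omega\partial_i\psi\ \zeta(\partial_3u)\d x\Big|\le\|\psi\|_\infty\,\mu(R)\qquad\text{for }i=1,2.
\end{equation}
Using the form $\partial_2\psi\,\zeta\d x_2\wedge\dd x_3$ instead, we get
$$
\int_\Omega\partial_1\partial_2\psi\ \zeta(\partial_3u)\d x=-\mathbb T\big(\partial_2\psi\,\zeta'\d y_3\wedge\dd x_2\wedge\dd x_3\big).
$$
Since
$$
\omega\wedge\dd x_2=\dd x_2\wedge\dd x_1\wedge\dd y_1+\dd y_3\wedge\dd x_2\wedge\dd x_3,
$$
condition (iii) shows that the right side equals $\mathbb T(\partial_2\psi\,\zeta'\d x_2\wedge\dd x_1\wedge\dd y_1)$. Now (ii), applied to $\psi\zeta'\d x_1\wedge\dd y_1$, yields
$$
\int_\Omega\partial_1\partial_2\psi\ \zeta(\partial_3u)\d x
=-\mathbb T\big((\partial_3\psi\,\zeta'\d x_3+\psi\,\zeta''\d y_3)\wedge\dd x_1\wedge\dd y_1\big).
$$
Consequently,
\begin{equation}\label{second}
\Big|\int_\Omega\partial_1\partial_2\psi\ \zeta(\partial_3u)\d x\Big|\le\big(\|\partial_3\psi\|_\infty+2\|\psi\|_\infty\big)\,\mu(R).
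\end{equation}

Let $\phi\in C_c^\infty(\R^2)$, regarded as a function of $(x_1,x_2)$. We have
$$
\chi\,\partial_1\partial_2\phi=\partial_1\partial_2(\phi\chi)-\partial_2(\phi\,\partial_1\chi)-\partial_1(\phi\,\partial_2\chi)+\phi\,\partial_1\partial_2\chi
$$
and $\partial_3(\phi\chi)=\phi\,\partial_3\chi$. So \eqref{first}, \eqref{second} and the bound $\zeta(s)\le(s-R)_+$ imply
$$
\Big|\int_{\R^2}g\ \partial_1\partial_2\phi\d x_1\d x_2\Big|\le c\,\|\phi\|_\infty\,\mu(R).
$$
Hence every mollification $\tilde g$ of $g$ satisfies $\|\partial_1\partial_2\tilde g\|_{L^1}\le c\,\mu(R)$. Since $\tilde g$ has compact support, integrating over a quadrant gives $|\tilde g|\le c\,\mu(R)$. The same bound follows for $g$.
\end{proof}

\subsection{Proof of Theorem \ref{three}}
Let $C\subset\Omega$ be a closed cube with edges parallel to the axes. Choose $\chi\in C_c^\infty(\Omega)$ with $\chi\ge0$ and $\chi=1$ on $C$, and let $K$ be its support.

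Let $\theta$ be a smooth convex function with $\theta=0$ on $(-\infty,0]$, $\theta'=1$ on $[1,\infty)$ and $\theta''\le2$. For $S>R$, the function $\zeta(s):=\theta(s-R)-\theta(s-S)$ satisfies the assumptions of Lemma \ref{reilly}. As $S\to\infty$, it increases to $\theta(s-R)\ge(s-R-1)_+$. Hence, on almost every line parallel to $e_3$, the integral of $(\partial_3u-R-1)_+$ over the part of the line in $C$ is at most $c\,\mu(R)$.

By symmetry, the same holds for each of the directions $\pm e_i$. Since $u$ is absolutely continuous on almost every line parallel to an axis, we obtain
$$
|u(x+he_i)-u(x)|\le(R+1)\,|h|+c\,\mu(R)
$$
for $R>0$ and $h\in\R$, and for almost every $x$ such that $x$ and $x+he_i$ lie in $C$.

On any cube in the interior of $C$, all sufficiently fine mollifications of $u$ satisfy this inequality everywhere. As $\mu(R)\to0$ for $R\to\infty$, they are equicontinuous. Since they converge to $u$ in $L^1$, they converge uniformly. Thus $u$ has a continuous representative. \qed

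\end{document}
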